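\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dist}{\textup{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE Continuous selection and inversion \\[2pt] for differentiable maps in Banach spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract.}
By a theorem of Ekeland, an equation $F(x)=y$ between Banach spaces can be solved as soon as $F$ is continuous and its Gateaux derivative has uniformly bounded right inverses.
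Ekeland and S\'er\'e asked whether the solution can be chosen to depend continuously on $y$.
We prove that the answer is yes for every Fr\'echet-differentiable map, and no in general.
It follows that the inverse function theorem (with locally bounded inverses), the Hadamard--L\'evy theorem and the minimax principle hold for Fr\'echet-differentiable maps on arbitrary Banach spaces, with no continuity assumption on the derivative.
Each of these statements fails for Gateaux-differentiable maps on $\ell_2$.
The proof extends the transfinite ascent that L\^e and Tapia-Garc\'ia used for eikonal equations from single points to discs of any dimension.

\bigskip
\noindent\textit{MSC 2020}: 47J07, 46G05, 58C15, 58E05, 54C65.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The inverse function theorem is usually stated for maps of class $C^1$.
In finite dimensions the continuity of the derivative is superfluous: an everywhere differentiable map with invertible derivative is a local homeomorphism \cite{C_1964,RR_1989,SR_2002}.
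The known proofs rely on compactness, and Saint Raymond \cite{SR_2002} showed that the statement is false in infinite dimensions.
This work determines what remains true in Banach spaces when the inverses of the derivative are bounded.

\medskip

The existence of solutions is well understood.
Let $F$ be continuous and Gateaux-differentiable on a ball $B(0,R)$, with $F(0)=0$, and suppose that its derivatives have right inverses of norm at most $M$.
Ekeland \cite{E_2011} proved that, for $L>M$, every $y$ with $\|y\|<R/L$ has a preimage of norm at most $L\|y\|$.
Two questions are left open by this result.
The first, raised by Ekeland and S\'er\'e \cite[Section~1]{ES_2024}, is whether the preimage can be selected continuously in $y$.
They gave a positive answer under additional assumptions, which hold for Lipschitz maps whose derivative is continuous in the strong operator topology.
The second is whether $F$ is locally injective when its derivatives are invertible, and hence whether the global theorem of Hadamard and L\'evy \cite{H_1906,L_1920} extends to such maps.
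Here the available results \cite{IJLZ_2025,HZ_2026,La_2026} also impose further conditions, typically a bound on the oscillation of the derivative.

\medskip

The same difficulty appears in critical point theory.
The mountain pass theorem \cite{AR_1973} rests on a continuous field of descent directions, which can be built when the derivative is norm-to-weak$^*$ continuous \cite{GP_1989}.
Without such continuity, one replaces $\|Df\|$ by a generalized slope \cite{Ch_1981,DM_1994,K_1994}, and the conclusion is then expressed through that slope and not through $Df$.

\medskip

Recently, L\^e and Tapia-Garc\'ia \cite{LT_2026} obtained strong rigidity from a pointwise condition on a possibly discontinuous derivative.
Given a Gateaux-differentiable solution of $\|D_Gf\|_*=1$, they chain short steps of almost maximal slope by transfinite induction, and deduce that straight characteristics exist in uniformly convex spaces.
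Their construction moves one point at a time and does not control how the outcome depends on the starting point.
We show that, for Fr\'echet-differentiable maps, it can be carried out in continuous families.
The idea is to run the induction on the set of points near which some disc cannot be pushed down.
At the last point of the induction, differentiability at that single point is enough to push the disc.

\subsection{Main contributions}

The following theorem gives a solution of $F(\cdot)=y$ that depends continuously both on $y$ and on an initial guess $x$.

\begin{theorem}\label{thm.main}
Let $X,Y$ be Banach spaces, let $\U\subset X$ be a nonempty open set and let $F:\U\to Y$ be Fr\'echet-differentiable.
Assume that there is $M>0$ such that
\begin{equation}\label{eq.onto}
\text{for all } x\in\U,\ w\in Y \text{ there is } v\in X \text{ with } DF(x)v=w \text{ and } \|v\|\le M\|w\|.
\end{equation}
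Fix $L>M$ and set $\W:=\{(x,y)\in\U\times Y:\ L\|F(x)-y\|<\dist(x,X\setminus\U)\}$.
Then there is a continuous map $\Phi:\W\to\U$ such that
\begin{equation}\label{eq.Phi}
F(\Phi(x,y))=y\quad\text{and}\quad \|\Phi(x,y)-x\|\le L\|F(x)-y\|\qquad\text{for all }(x,y)\in\W.
\end{equation}
In particular, if $\U=B(0,R)$ and $F(0)=0$, then $g:=\Phi(0,\cdot)$ is a continuous right inverse of $F$ on $B(0,R/L)$, and $\|g(y)\|\le L\|y\|$.
\end{theorem}

Two consequences follow. The first one concerns inversion.

\begin{corollary}\label{cor.inverse}
Let $F:\U\subset X\to Y$ be Fr\'echet-differentiable, with $DF(x)$ invertible for every $x\in\U$.
\begin{itemize}
\item[(i)] If $x\mapsto\|DF(x)^{-1}\|$ is locally bounded, then $F$ is a local homeomorphism. Its local inverses are locally Lipschitz and Fr\'echet-differentiable.
\item[(ii)] If $\U=X$ and $\|DF(x)^{-1}\|\le M$ for all $x$, then $F$ is a bijection onto $Y$ with $M$-Lipschitz inverse.
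More generally, $F:X\to Y$ is a homeomorphism onto $Y$ whenever
$\int_0^\infty\inf_{\|x\|\le t}\|DF(x)^{-1}\|^{-1}\,dt=+\infty$.
\end{itemize}
\end{corollary}

The second one concerns real-valued functions. The weak slope $|df|$ is recalled in Section~\ref{sec.prelim}.

\begin{corollary}\label{cor.minimax}
Let $f:X\to\R$ be Fr\'echet-differentiable.
\begin{itemize}
\item[(i)] For every $x\in X$, one has $|df|(x)=\sup_{r>0}\inf_{z\in B(x,r)}\|Df(z)\|_*$.
\item[(ii)] Let $P$ be a topological space, let $P_0\subset P$, and let $\Gamma$ be the set of continuous maps $\gamma:P\to X$ that extend a given map $\gamma_0:P_0\to X$.
Assume that $c:=\inf_{\gamma\in\Gamma}\sup_P f\circ\gamma$ is finite and larger than $\sup_{P_0}f\circ\gamma_0$.
Then there is a sequence $\{x_n\}_n$ with $f(x_n)\to c$ and $\|Df(x_n)\|_*\to0$.
\end{itemize}
\end{corollary}

\begin{remark}
\emph{(i)} Theorem~\ref{thm.main} complements \cite[Theorem~2]{ES_2024}.
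That result allows Gateaux derivatives, but it requires $F$ to be Lipschitz and each right inverse to remain an approximate right inverse at nearby points.
Its uniqueness statement assumes uniform Fr\'echet differentiability.

\medskip
\emph{(ii)} The local inversion theorem \cite[Theorem~10]{IJLZ_2025} and the global one \cite[Theorem~5.1]{HZ_2026} assume that
\begin{equation}\label{eq.osc}
\limsup_{z\to x}\|D_GF(z)-D_GF(x)\|<\|D_GF(x)^{-1}\|^{-1}.
\end{equation}
Corollary~\ref{cor.inverse} removes this condition for Fr\'echet-differentiable maps, which need not even be locally Lipschitz.
By \cite{SR_2002}, the local bound in Corollary~\ref{cor.inverse}-\emph{(i)} cannot be omitted.

\medskip
\emph{(iii)} Corollary~\ref{cor.minimax}-\emph{(ii)} covers the mountain pass, saddle point and linking geometries.
It produces a Palais--Smale sequence. Since $Df$ may be discontinuous, we do not claim that a limit of this sequence is a critical point.
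\end{remark}

Fr\'echet differentiability cannot be weakened to Gateaux differentiability in any of these results.

\begin{theorem}\label{thm.gateaux}
The following objects exist.
\begin{itemize}
\item[(i)] A Gateaux-differentiable map $F:\ell_2\to\R^2$, Lipschitz on bounded sets, with $F(0)=0$, whose derivatives have uniformly bounded right inverses, and which has no continuous right inverse on the circle $\{|y|=2\}$.
\item[(ii)] A Lipschitz, Gateaux-differentiable function $f:\ell_2\to\R$ with $\inf\|D_Gf\|_*>0$, and two points of $[f<0]$ that cannot be joined by a path in $[f<0]$.
\item[(iii)] For each $\eps\in(0,1)$, a continuously Gateaux-differentiable map $F:\ell_2\to\ell_2$ that is injective on no nonempty open set, although $D_GF(x)$ is invertible and
\[
(1-\eps)\|v\|\le\|D_GF(x)v\|\le(1+\eps)\|v\|\qquad\text{for all }x,v\in\ell_2.
\]
\end{itemize}
\end{theorem}

\begin{remark}
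\emph{(i)} Theorem~\ref{thm.gateaux}-\emph{(i)} answers the question of Ekeland and S\'er\'e, in its original generality, in the negative.
Shrinking the ball $B(0,R/L)$ by a fixed factor does not help.
Indeed, for every $\rho>0$ the map $\rho F(\cdot/\rho)$ has the same bound on its right inverses, and it has no continuous right inverse on $\{|y|=2\rho\}$.

\medskip
\emph{(ii)} Theorem~\ref{thm.gateaux}-\emph{(iii)} shows that \eqref{eq.osc} cannot be dropped from \cite[Theorem~5.1]{HZ_2026}.
It is sharp in $\eps$. If every $D_GF(x)$ is a surjective isometry, then $\langle e,F\rangle$ solves the eikonal equation for each unit vector $e$, so $F$ is an affine isometry by \cite[Corollary~1.2]{LT_2026}.
\end{remark}

\subsection{Preliminaries}\label{sec.prelim}

All Banach spaces are real. We denote open balls by $B(x,r)$, unit spheres by $S_X$, and Fr\'echet and Gateaux derivatives by $DF$ and $D_GF$.
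We write $[f<c]$ for a strict sublevel set, and we agree that $\dist(x,\emptyset)=+\infty$.
A continuous map $F$ is \textit{continuously Gateaux-differentiable} if $(x,v)\mapsto D_GF(x)v$ exists and is continuous.
The \textit{weak slope} $|df|(x)$ of a continuous function $f$ \cite{DM_1994,K_1994} is the supremum of those $\sigma\ge0$ for which there are $\delta>0$ and a continuous map $h:B(x,\delta)\times[0,\delta]\to X$ with
\[
\|h(z,t)-z\|\le t\quad\text{and}\quad f(h(z,t))\le f(z)-\sigma t.
\]

We use the transfinite construction of \cite[Claim~2.2]{LT_2026} in the following form, which is a version of Ekeland's variational principle \cite{E_1974}.

\begin{proposition}\label{prop.last}
Let $S$ be a nonempty closed subset of a Banach space, let $\varphi:S\to[0,+\infty)$ be continuous and let $K>0$.
Then there is $x\in S$ such that no $y\in S\setminus\{x\}$ satisfies $\|y-x\|\le K(\varphi(x)-\varphi(y))$.
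\end{proposition}

\begin{proof}
Otherwise we can define $x_\lambda\in S$ for all countable ordinals $\lambda$, in such a way that $0<\|x_\mu-x_\lambda\|\le K(\varphi(x_\lambda)-\varphi(x_\mu))$ whenever $\lambda<\mu$.
At a successor ordinal we take one more step.
At a limit ordinal we take the limit, which exists because $\varphi(x_\lambda)$ is decreasing and nonnegative.
This gives a strictly decreasing family of real numbers indexed by $\omega_1$, which is impossible.
\end{proof}

Let $\D^k$ be the closed Euclidean unit ball of dimension $k\ge0$, with $\partial\D^0=\emptyset$.
Given sets $B\subset A$, a \textit{$k$-disc in $(A,B)$} is a continuous map $u:\D^k\to A$ with $u(\partial\D^k)\subset B$.
It is \textit{compressible} if it is homotopic in $A$, relative to $\partial\D^k$, to a map into $B$.
A disc that is homotopic to a compressible one through discs in $(A,B)$ is itself compressible, see \cite[Section~4.1]{Hatcher}.

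\medskip

\textbf{Outline of the manuscript.}
Theorem~\ref{thm.main} is proved in Section~\ref{sec.2} and its two corollaries in Section~\ref{sec.3}.
Section~\ref{sec.4} contains the constructions for Theorem~\ref{thm.gateaux}.
A standard fact on homotopies of simplicial complexes is proved in the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm.main}}\label{sec.2}

We first treat a scalar problem, which will be applied to the residual $\|F(x)-y\|$.
Let $\Omega$ be an open subset of a Banach space $E$ and let $\varphi:\Omega\to[0,+\infty)$ be continuous.
For $K>0$ and $x,y\in\Omega$, write
\[
y\preceq_K x\quad\Longleftrightarrow\quad\|y-x\|\le K(\varphi(x)-\varphi(y)).
\]
This relation is transitive, and it implies $y\preceq_{K'}x$ for every $K'\ge K$.

\begin{proposition}\label{prop.halving}
Let $0<M<L$ and assume the following.
\begin{itemize}
\item[(H1)] For every $x\in\Omega$, the set $\{y\in\Omega:\ y\preceq_Lx\}$ is closed in $E$.
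\item[(H2)] If $\varphi(x)>0$ and $K>M$, there are points $y\ne x$, arbitrarily close to $x$, with $y\preceq_Kx$.
\item[(H3)] If $\varphi(x)>0$ and $\eps>0$, there is a ball $B(x,r)\subset\Omega$ such that, for $y,z\in B(x,r)$ and $\lambda\in[0,1]$,
\[
\varphi((1-\lambda)y+\lambda z)\le(1-\lambda)\varphi(y)+\lambda\varphi(z)+\eps\max\{\|y-x\|,\|z-x\|\}.
\]
\end{itemize}
Then there is a continuous map $\Psi:\Omega\to\Omega$ such that $\Psi(x)\preceq_Lx$ and $\varphi(\Psi(x))\le\varphi(x)/2$ for every $x\in\Omega$.
\end{proposition}

No uniformity in $x$ is required in (H2) or (H3).
Note that (H3) holds at $x$ if $\varphi(y)=\psi(y)+o(\|y-x\|)$ as $y\to x$, for some convex function $\psi$.
Note also that (H1) remains true with any $K\le L$ in place of $L$, since $\varphi$ is continuous.

\medskip

Call an open set $A\subset\Omega$ \textit{$K$-stable} if $x\in A$ and $y\preceq_Kx$ imply $y\in A$.
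Such a set is $K'$-stable for every $K'\le K$.
Unions and finite intersections of $K$-stable sets are $K$-stable.
So are the sets $[\varphi<c]$ and, by the triangle inequality, the sets
\[
\{y\in\Omega:\ \|y-a\|+K\varphi(y)<\rho\},\qquad a\in E,\ \rho>0.
\]
We write $A^{<c}:=A\cap[\varphi<c]$.

\begin{claim}\label{claim.discs}
Let $k\ge0$, $K\in(M,L]$ and $c>0$. If $A$ is $K$-stable, then every $k$-disc in $(A,A^{<c})$ is compressible.
\end{claim}

\textit{Proof of Claim~\ref{claim.discs}.}
We argue by induction on $k$. Assume that the claim holds in every dimension less than $k$, for all $K$, $c$ and $A$. For $k=0$ nothing is assumed.
Fix $K$, $c$ and $A$, and choose $K_0\in(M,K)$.
Below, a \textit{disc} is a $k$-disc in $(A,A^{<c})$, and compressibility refers to this pair unless stated otherwise.
For $x\in A$ and $\delta>0$, set
\[
J(x,\delta):=\{y\in A:\ \|y-x\|+K_0\varphi(y)<K_0\varphi(x)+\delta\}.
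\]
This is a $K_0$-stable neighborhood of $x$.
Call $x$ \textit{good} if, for some $\delta>0$, every disc with image in $J(x,\delta)$ is compressible.
Let $\mathcal G\subset A$ be the set of good points.
It is open, because $J(x',\delta/2)\subset J(x,\delta)$ for $x'$ close to $x$.
It contains $A^{<c}$, because $\varphi<\varphi(x)+\delta/K_0$ on $J(x,\delta)$.

\medskip

\textbf{Step 1: every disc $u$ with image in $\mathcal G$ is compressible.}
Cover $u(\D^k)$ by finitely many sets $J_1,\dots,J_m$ as in the definition of a good point.
Triangulate $\D^k$ so finely that $u$ maps each simplex into some $J_i$.
For a simplex $\sigma$, let $A_\sigma$ be the intersection of all the sets $J_i$ that contain $u(\sigma)$.
Then $A_\sigma$ is $K_0$-stable, and $A_\tau\subset A_\sigma$ when $\tau$ is a face of $\sigma$.

By the induction hypothesis, Proposition~\ref{prop.carrier} applies to the $(k-1)$-skeleton, with the subcomplex $\partial\D^k$ and the pairs $(A_\sigma,A_\sigma^{<c})$.
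It gives a homotopy on this skeleton, stationary on $\partial\D^k$, which keeps each simplex $\sigma$ in $A_\sigma$ and ends in $A^{<c}$.
Extend it over each $k$-simplex $\sigma$, with values in $A_\sigma$, by the homotopy extension property.
The final map sends each $k$-simplex into some $J_i$ and its boundary into $A^{<c}$.
It can therefore be compressed on each $k$-simplex, relative to the boundary of that simplex.
These homotopies fit together, so $u$ is compressible.

\medskip

\textbf{Step 2: a last bad point.}
By Step 1, it suffices to prove that $\mathcal G=A$.
Suppose that $x_0\in A\setminus\mathcal G$.
The set $S:=\{y\in\Omega:\ y\preceq_Kx_0\}\setminus\mathcal G$ is nonempty, closed in $E$ by (H1), and contained in $A$.
Let $x\in S$ be given by Proposition~\ref{prop.last}.
Then $\varphi(x)\ge c$ and, by transitivity,
\begin{equation}\label{eq.last}
z\preceq_Kx\ \text{ and }\ z\ne x\quad\Longrightarrow\quad z\in\mathcal G.
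\end{equation}
We shall reach a contradiction by showing that $x$ is good.

\medskip

\textbf{Step 3: pushing past $x$.}
Choose $\eps>0$ with $1-(1+2K_0)\eps\ge K_0/K$.
Take $r$ as in (H3), so small that $B(x,r)\subset A$ and $\varphi>c/2$ on $B(x,r)$.
By (H2), there is $x_1\preceq_{K_0}x$ with $t:=\|x_1-x\|\in(0,r/2)$.
For $y\in A$ and $\theta\in[0,1]$, define
\[
\lambda(y):=\min\Big\{1,\max\Big\{0,\,2-\frac{\|y-x\|}{t}\Big\}\Big\},\qquad R_\theta(y):=y+\theta\lambda(y)(x_1-y).
\]
The homotopy $R_\theta$ moves only points of $B(x,2t)$ and keeps them in this ball.
Hence it maps $A$ into $A$ and fixes every point of $A^{<c/2}$.
Setting $J:=J(x,\eps t)$, we check that
\begin{equation}\label{eq.push}
R_1(J)\subset\mathcal G.
\end{equation}
Let $y\in J$, $\lambda:=\lambda(y)$ and $z:=R_1(y)$.
If $\|y-x\|\le t$, then $z=x_1\in\mathcal G$ by \eqref{eq.last}.
Otherwise, $\mu:=(1-\lambda)\|y-x\|+\lambda t$ satisfies $\mu\ge t$ and $\mu\ge\|z-x\|$.
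We have
\begin{gather*}
K_0(\varphi(x)-\varphi(y))\ge\|y-x\|-\eps t,\qquad K_0(\varphi(x)-\varphi(x_1))\ge t,\\
\varphi(z)\le(1-\lambda)\varphi(y)+\lambda\varphi(x_1)+2\eps t.
\end{gather*}
The last inequality is trivial if $\lambda=0$, and it follows from (H3) if $\lambda>0$, since then $y\in B(x,2t)$.
Therefore,
\[
K_0(\varphi(x)-\varphi(z))\ge\mu-(1+2K_0)\eps t\ge\frac{K_0}{K}\,\mu>0.
\]
Thus $z\ne x$ and $z\preceq_Kx$, and \eqref{eq.push} follows from \eqref{eq.last}.

\medskip

\textbf{Step 4: the point $x$ is good.}
Let $u$ be a disc with image in $J$.
Its boundary lies in the $K_0$-stable set $J^{<c}$.
Apply the induction hypothesis and Proposition~\ref{prop.carrier} to a triangulation of $\partial\D^k$, with the constant pair $(J^{<c},J^{<c/2})$.
We find that $u|_{\partial\D^k}$ is homotopic in $J^{<c}$ to a map into $J^{<c/2}$.
By homotopy extension, $u$ is homotopic through discs to a disc $u'$ with image in $J$ and with $u'(\partial\D^k)\subset A^{<c/2}$. For $k=0$ we take $u'=u$.

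Now $R_\theta\circ u'$ is a homotopy through discs, since $R_\theta$ fixes $A^{<c/2}$.
Its final map has image in $\mathcal G$ by \eqref{eq.push}, so it is compressible by Step 1.
Hence $u$ is compressible and $x$ is good, which contradicts $x\in S$.
\hfill$\Diamond$

\bigskip

We pass from discs to a single continuous map through the nerve of a cover, as in Michael's selection theory \cite{M_1956}.

\medskip

\textit{Proof of Proposition~\ref{prop.halving}.}
Fix $K\in(M,L)$ and set $\eta:=(L-K)/4$ and $\Omega_+:=[\varphi>0]$.
For $a\in\Omega_+$, consider the $K$-stable neighborhood of $a$ given by
\[
A_a:=\{y\in\Omega:\ \|y-a\|+K\varphi(y)<(K+\eta)\varphi(a)\}.
\]
By continuity, there is an open ball $W_a\subset A_a\cap\Omega_+$ centered at $a$ such that
\begin{equation}\label{eq.Wa}
\varphi(a)\le\tfrac32\varphi(x)\quad\text{and}\quad\|x-a\|+(K+\eta)\varphi(a)\le(K+2\eta)\varphi(x)\qquad\text{for all }x\in W_a.
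\end{equation}
Every open cover of a metric space has a locally finite open star refinement \cite{S_1948}.
So there are a locally finite cover $\{V_i\}_i$ of $\Omega_+$ by nonempty open sets, and points $a_i\in\Omega_+$, such that $V_j\subset W_{a_i}$ whenever $V_j\cap V_i\ne\emptyset$.

Let $N$ be the nerve of this cover. Its simplices are the finite sets $\sigma$ of indices with $\bigcap_{i\in\sigma}V_i\ne\emptyset$.
Let $u:N\to E$ be affine on each simplex and send each vertex $i$ to a point of $V_i$.
Since $W_{a_i}$ is convex, $u(\sigma)\subset W_{a_i}\subset A_{a_i}$ for every $i\in\sigma$.
Define
\[
A_\sigma:=\bigcup_{i\in\sigma}A_{a_i},\qquad c_\sigma:=\frac13\max_{i\in\sigma}\varphi(a_i),\qquad B_\sigma:=A_\sigma^{<c_\sigma}.
\]
These sets increase with $\sigma$, and $A_\sigma$ is $K$-stable.
By Claim~\ref{claim.discs} and Proposition~\ref{prop.carrier}, there is a continuous map $u_1:N\to E$ with $u_1(\sigma)\subset B_\sigma$ for every $\sigma$.

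Take a partition of unity $\{\chi_i\}_i$ subordinate to $\{V_i\}_i$, and let $\pi(x)\in N$ be the point with barycentric coordinates $\chi_i(x)$.
Locally, $\pi$ is a continuous map into a finite subcomplex. Hence $\Psi:=u_1\circ\pi$ is continuous on $\Omega_+$.
Fix $x\in\Omega_+$, and set $\sigma:=\{i:\chi_i(x)>0\}$ and $y:=\Psi(x)\in B_\sigma$.
Then $x\in W_{a_i}$ for every $i\in\sigma$, so the first inequality in \eqref{eq.Wa} gives $\varphi(y)<\varphi(x)/2$.
Moreover, $y\in A_{a_i}$ for some $i\in\sigma$, and the second inequality gives
\[
\|y-x\|\le K(\varphi(x)-\varphi(y))+2\eta\varphi(x)\le(K+4\eta)(\varphi(x)-\varphi(y)).
\]
That is, $y\preceq_Lx$.
Finally, set $\Psi(x):=x$ when $\varphi(x)=0$.
This extension is continuous because $\|\Psi(x)-x\|\le L\varphi(x)$ on $\Omega$.
\hfill$\square$

\bigskip

\textbf{Conclusion.}
Let $F$, $M$, $L$ and $\W$ be as in Theorem~\ref{thm.main}.
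Equip $E:=X\times Y$ with the norm $\|x\|+4L\|y\|$, and set $\varphi(x,y):=\|F(x)-y\|$ on $\U\times Y$.
Since the distance to $X\setminus\U$ is $1$-Lipschitz, for $(x,y)\in\W$ and $(x',y')\in\U\times Y$ we have
\begin{equation}\label{eq.stay}
\|x'-x\|\le L\big(\varphi(x,y)-\varphi(x',y')\big)\quad\Longrightarrow\quad(x',y')\in\W.
\end{equation}
We check the hypotheses of Proposition~\ref{prop.halving} on the open set $\Omega:=\W$. Let $z=(x,y)\in\W$.

The closed ball of center $z$ and radius $L\varphi(z)$ lies in $\U\times Y$.
By \eqref{eq.stay}, the set $\{z'\in\W:z'\preceq_Lz\}$ consists of all points $z'$ of this ball with $\|z'-z\|+L\varphi(z')\le L\varphi(z)$. This proves (H1).
If $\varphi(z)>0$, use \eqref{eq.onto} to find $v\ne0$ with $DF(x)v=y-F(x)$ and $\|v\|\le M\varphi(z)$.
Then $\varphi(x+tv,y)=(1-t)\varphi(z)+o(t)$ as $t\to0^+$, which proves (H2).
Finally, Fr\'echet differentiability gives
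\[
\varphi(x',y')=\|F(x)+DF(x)(x'-x)-y'\|+o(\|x'-x\|).
\]
The first term is convex in $(x',y')$, so (H3) holds.

Let $\Psi$ be given by Proposition~\ref{prop.halving} and write $(x',y'):=\Psi(x,y)$. Then
\[
\|x'-x\|+4L\|y'-y\|+L\varphi(x',y')\le L\varphi(x,y)\quad\text{and}\quad\varphi(x',y')\le\tfrac12\varphi(x,y).
\]
In particular, $\|y'-y\|\le\varphi(x,y)/4$.
Since $\varphi(x',y)\le\varphi(x',y')+\|y'-y\|$, we obtain
\[
\|x'-x\|\le L\big(\varphi(x,y)-\varphi(x',y)\big)\quad\text{and}\quad\varphi(x',y)\le\tfrac34\varphi(x,y).
\]
By \eqref{eq.stay}, the continuous map $(x,y)\mapsto(x',y)$ sends $\W$ into itself.
Its iterates $(x_n,y)$ satisfy
\[
\|x_m-x_n\|\le L\varphi(x_n,y)\le L\left(\tfrac34\right)^n\varphi(x,y)\qquad\text{for all }m\ge n\ge0,
\]
where $x_0=x$.
Hence $x_n$ converges, locally uniformly on $\W$, to a continuous map $\Phi$ with $\|\Phi(x,y)-x\|\le L\varphi(x,y)$.
Thus $\Phi(x,y)\in\U$, and $F(\Phi(x,y))=y$ by the continuity of $F$.
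\hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Corollaries}\label{sec.3}

\subsection{Proof of Corollary~\ref{cor.inverse}}

Continuous right inverses were used to prove injectivity in \cite{IZ_2023,HZ_2026}, where local injectivity is available beforehand.
Here we use instead the continuity of $\Phi$ in its first variable.

\medskip

\emph{(i).}
Fix $x_0\in\U$. After shrinking $\U$, we may assume that $\|DF(x)^{-1}\|\le M$ on $\U$.
Let $L>M$, and let $\W$ and $\Phi$ be as in Theorem~\ref{thm.main}.
Choose open balls $B\ni x_0$ and $V\ni F(x_0)$ with $B\times V\subset\W$ and $F(B)\subset V$.

Suppose that $a,b\in B$ and $F(a)=F(b)=y$.
By \eqref{eq.Phi}, the map
\[
[0,1]\ni t\longmapsto\Phi((1-t)a+tb,\,y)
\]
is a path from $a$ to $b$ inside $F^{-1}(y)$.
But $F^{-1}(y)$ is discrete, since $\|F(z+h)-F(z)\|\ge\|h\|/M-o(\|h\|)$ at every $z\in\U$.
Hence $a=b$, and $F|_B$ has an inverse $g$.

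If $x\in B$ and $y$ is close to $F(x)$, then $\Phi(x,y)\in B$.
So $F(B)$ is open and $g=\Phi(x,\cdot)$ near $F(x)$. In particular, $g$ is continuous.
If $y$ and $y'$ are both close to $F(x)$, then $\Phi(g(y),y')\in B$, so it equals $g(y')$ and $\|g(y')-g(y)\|\le L\|y'-y\|$.
Finally, $h:=g(y+w)-g(y)$ is $O(\|w\|)$, so $w=DF(g(y))h+o(\|w\|)$.
Therefore $g$ is Fr\'echet-differentiable, with $Dg(y)=DF(g(y))^{-1}$.

\medskip

\emph{(ii).}
If $\|DF^{-1}\|\le M$ on $X$, then $\W=X\times Y$.
The argument above with $B=X$ and $V=Y$ shows that $F$ is injective.
By \eqref{eq.Phi}, it is onto and its inverse is $L$-Lipschitz for every $L>M$.

Under the integral condition, $\|DF^{-1}\|$ is bounded on bounded sets, so $F$ is a local homeomorphism by \emph{(i)}.
By a theorem of John \cite{J_1968}, a local homeomorphism $F:X\to Y$ between Banach spaces is a homeomorphism onto $Y$ if
\[
\int_0^\infty\inf_{\|x\|\le t}D^-F(x)\,dt=+\infty,\qquad\text{where }D^-F(x):=\liminf_{z\to x}\frac{\|F(z)-F(x)\|}{\|z-x\|}.
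\]
In our case $D^-F(x)=\|DF(x)^{-1}\|^{-1}$.
\hfill$\square$

\subsection{Proof of Corollary~\ref{cor.minimax}}

\emph{(i).}
By its definition, $|df|$ is lower semicontinuous and $|df|\le\|Df\|_*$. This gives the inequality ``$\le$''.
Conversely, suppose that $\|Df\|_*>1/M$ on $\U:=B(x,r)$.
Then \eqref{eq.onto} holds with $Y=\R$.
For $L>M$, the map $h(z,t):=\Phi(z,f(z)-t/L)$ is defined for $(z,t)$ near $(x,0)$. It satisfies $\|h(z,t)-z\|\le t$ and $f(h(z,t))=f(z)-t/L$ for $t\ge0$.
Hence $|df|(x)\ge1/L$, and the inequality ``$\ge$'' follows.

\medskip

\emph{(ii).}
If there is no such sequence, we can choose $\eps,M>0$ such that $f\circ\gamma_0\le c-3\eps$ on $P_0$, and $\|Df(x)\|_*>1/M$ whenever $|f(x)-c|\le3\eps$.
Set
\[
\Omega:=[f<c+\eps],\qquad\varphi:=\max\{f-c+3\eps,\,0\},\qquad L:=2M.
\]
If $x\in\Omega$ and $y\in X$ satisfy $\|y-x\|+L\varphi(y)\le L\varphi(x)$, then $\varphi(y)<4\eps$ and so $y\in\Omega$. This proves (H1).
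Near a point where $\varphi>0$, the function $\varphi-f$ is constant, so (H2) and (H3) hold.
The map $\Psi$ of Proposition~\ref{prop.halving} fixes $[f\le c-3\eps]$ pointwise and sends $\Omega$ into $[f<c-\eps]$.
Take $\gamma\in\Gamma$ with values in $\Omega$.
Then $\Psi\circ\gamma\in\Gamma$ and $\sup_Pf\circ\Psi\circ\gamma\le c-\eps$, which contradicts the definition of $c$.
\hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Gateaux setting}\label{sec.4}

A Gateaux derivative only records what happens along fixed directions.
The constructions below place the relevant behavior along directions that change with the scale.
Ives and Preiss \cite{IP_2000} exploited this phenomenon to build Lipschitz isomorphisms of $\ell_2$ with a nonsurjective derivative.
We work in whichever separable infinite-dimensional Hilbert space is convenient.

\subsection{Proof of Theorem~\ref{thm.gateaux}-(i) and (ii)}

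Let $H:=\R\oplus L^2([0,1];\C)$, regarded as a real Hilbert space, and let $\tau$ be the variable in $[0,1]$.
The operator $Q(x_0,u):=(0,i\tau u)$ is skew-adjoint and has norm $1$.
Consider the smooth curve of unit vectors
\[
\xi(r):=\Big(\tfrac12,\ \tfrac{\sqrt3}{2}\,e^{i\tau\log r}\Big),\qquad r>0.
\]
It satisfies $r\xi'(r)=Q\xi(r)$.
By the Riemann--Lebesgue lemma, it converges weakly to $\xi_0:=(\tfrac12,0)$ as $r\to0^+$.
For $x\ne0$, set
\[
r:=\|x\|,\qquad\omega:=x/r,\qquad s:=\langle\omega,\xi(r)\rangle\in[-1,1].
\]
The differentials of $r$ and $s$ are given by $dr(v)=\langle\omega,v\rangle$ and
\[
r\,ds(v)=\big\langle v-\langle\omega,v\rangle\omega,\ \xi(r)\big\rangle+\langle\omega,Q\xi(r)\rangle\langle\omega,v\rangle.
\]
Thus $|r\,ds(v)|\le2\|v\|$. The vectors $v_1:=\omega+Q\omega$ and $v_2:=\xi(r)-s\omega$ have norm at most $2$, and
\begin{equation}\label{eq.frame}
dr(v_1)=1,\qquad ds(v_1)=0,\qquad dr(v_2)=0,\qquad r\,ds(v_2)=1-s^2.
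\end{equation}
Fix a convex $C^1$ function $p:[-1,1]\to\R$ with $p(s)=s$ for $s\ge-1/2$ and $p(-1)>0$.
Let $s_*$ be a minimum point of $p$. By convexity,
\begin{equation}\label{eq.profile}
p(s_*)<0<p(\pm1),\qquad(s-s_*)p'(s)\ge0,\qquad p'(s)\ne0\ \text{ whenever }p(s)=0.
\end{equation}
In particular, $p(s)$ and $(1-s^2)p'(s)$ have no common zero.
Define $h:H\to\R$ by $h(x):=r\,p(s)$ for $x\ne0$ and $h(0):=0$.

\begin{claim}\label{claim.h}
The function $h$ is Lipschitz and Gateaux-differentiable, $D_Gh(0)=\langle\xi_0,\cdot\rangle$, and $\inf_H\|D_Gh\|_*>0$.
\end{claim}

\textit{Proof of Claim~\ref{claim.h}.}
The function $h$ is continuous on $H$ and of class $C^1$ on $H\setminus\{0\}$, with bounded derivative. So it is Lipschitz.
By \eqref{eq.frame}, for $x\ne0$ we have $2\|Dh(x)\|_*\ge\max\{|p(s)|,(1-s^2)|p'(s)|\}$, and the right-hand side has a positive minimum on $[-1,1]$.
Now let $v\in S_H$. As $t\to0^+$, the number $s(tv)=\langle v,\xi(t)\rangle$ tends to $\langle v,\xi_0\rangle$, which lies in $[-\tfrac12,\tfrac12]$.
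Hence $h(tv)/t\to p(\langle v,\xi_0\rangle)=\langle v,\xi_0\rangle$.
This holds for $-v$ as well, so $D_Gh(0)=\langle\xi_0,\cdot\rangle$, which has norm $1/2$.
\hfill$\Diamond$

\medskip

\emph{(ii).}
Take $f:=-h$. Then $f(\pm\xi(1))=-p(\pm1)<0$.
A path from $\xi(1)$ to $-\xi(1)$ either passes through $0$, where $f=0$, or through a point with $s=s_*$, where $f>0$.

\medskip

\emph{(i).}
Identify $\R^2$ with $\C$. Define $G:H\to\C$ and $F:\R\oplus H\to\C$ by
\[
G(x):=1+r\,p(s)+i\,r^2(s-s_*),\qquad G(0):=1,\qquad F(\alpha,x):=e^{i\alpha}G(x).
\]
The map $F$ is Lipschitz on bounded sets and of class $C^1$ where $x\ne0$.
By Claim~\ref{claim.h}, it is Gateaux-differentiable at $(\alpha,0)$, with
\[
D_GF(\alpha,0)(\beta,v)=e^{i\alpha}\big(i\beta+\langle\xi_0,v\rangle\big).
\]
This operator has a right inverse of norm $2$.

\begin{claim}\label{claim.onto}
The operators $DF(\alpha,x)$, with $x\ne0$, have uniformly bounded right inverses.
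\end{claim}

\textit{Proof of Claim~\ref{claim.onto}.}
Write $p$ and $p'$ for $p(s)$ and $p'(s)$, and set $Z:=rp+ir^2(s-s_*)$.
By \eqref{eq.frame}, the operator $e^{-i\alpha}DF(\alpha,x)$ sends $(1,0)$, $(0,v_1)$ and $(0,v_2)$ to
\[
w_0:=i(1+Z),\qquad w_1:=p+2ir(s-s_*),\qquad w_2:=(1-s^2)(p'+ir),
\]
respectively.
These are continuous functions of $(r,s)\in[0,+\infty)\times[-1,1]$.
It suffices to bound a right inverse of the real $2\times3$ matrix with columns $w_0,w_1,w_2$, uniformly in $(r,s)$.
We compute
\begin{align*}
\det(w_1,w_0)&=p(1+rp)+2r^3(s-s_*)^2,\\
\det(w_1,w_2)&=r(1-s^2)\big(p-2(s-s_*)p'\big).
\end{align*}
If $r>0$ and $p\ge0$, then $s\ne s_*$ and the first determinant is positive.
If $r>0$ and $p<0$, then $|s|<1$ and the second determinant is negative, by \eqref{eq.profile}.
If $r=0$, then $w_0=i$, while $w_1$ and $w_2$ are real and not both zero.
So the matrix always has rank $2$, and compactness gives a uniform bound on each set $[0,r_0]\times[-1,1]$.

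For large $r$, set $c_0:=\min_s|p(s)+i(s-s_*)|>0$ and let $r\ge r_0:=\max\{1,2/c_0\}$. Then $|Z|\ge c_0r\ge2$, and
\[
r\det(w_1,w_0)\ge|Z|^2-|Z|\ge\tfrac12|Z|^2,\qquad|w_0|+|w_1|\le(1+|Z|)+2|Z|\le4|Z|.
\]
Hence the inverse of the matrix with columns $w_1,w_0$ has norm at most $8r/|Z|\le8/c_0$.
\hfill$\Diamond$

\medskip

The map $G$ never takes the value $2$.
Indeed, if $G(x)$ is real, then $x=0$ or $s=s_*$, and in both cases $G(x)\le1$.
Suppose that $y\mapsto(\alpha(y),x(y))$ is a continuous right inverse of $F$ on the circle $\{|y|=2\}$.
Then $G(x(y))$ lies on this circle and avoids the point $2$, so $G(x(y))=2e^{i\vartheta(y)}$ with $\vartheta$ continuous and valued in $(0,2\pi)$.
Thus $\alpha+\vartheta$ is a continuous argument of $y$ on the whole circle, which is impossible.
Finally, $F$ vanishes where $s=s_*$ and $r=-1/p(s_*)$. After a translation of the domain, $F(0)=0$.
\hfill$\square$

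\subsection{Proof of Theorem~\ref{thm.gateaux}-(iii)}

The building block is the spiralling perturbation of Nash \cite{N_1954}, in a form that allows the dimension of the target to be large.

\begin{claim}\label{claim.nash}
Let $E$ be a finite-dimensional Euclidean space, let $\kappa:E\to S_E$ be smooth with bounded derivative, and let $\eta>0$.
Then there are a finite-dimensional Euclidean space $E'$ and smooth maps $\psi:E\to E'$ and $\nu:E\to S_{E'}$ such that $D\nu$ is bounded and
\[
\|\psi(x)\|\le\eta,\qquad\|D\psi(x)v-\langle\kappa(x),v\rangle\nu(x)\|\le\eta\|v\|\qquad\text{for all }x,v\in E.
\]
\end{claim}

\textit{Proof of Claim~\ref{claim.nash}.}
Choose points $e_1,\dots,e_m\in S_E$ and smooth real functions $\chi_j$, supported in $B(e_j,\eta/2)$, with $\sum_j\chi_j^2=1$ on $S_E$.
For $\lambda>0$, set $E':=\C^m$ and
\[
\psi(x):=\frac1\lambda\Big(\chi_j(\kappa(x))\,e^{i\lambda\langle e_j,x\rangle}\Big)_{j=1}^m,\qquad\nu:=i\lambda\psi.
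\]
Then $\|\psi\|=1/\lambda$, $\|\nu\|=1$, and $D\nu$ is bounded.
The vector $D\psi(x)v$ differs from $(\langle e_j,v\rangle\nu_j(x))_j$ by at most $C\|v\|/\lambda$, where $C$ does not depend on $x$ or $\lambda$.
Since $\|e_j-\kappa(x)\|\le\eta/2$ whenever $\nu_j(x)\ne0$, any large $\lambda$ works.
\hfill$\Diamond$

\medskip

\textbf{Construction of $F$.}
Set $a:=\eps/2$ and $q:=(1+a^2)^{-1/2}$.
Start with $E_0:=\R$ and $\kappa_0\equiv1$.
Suppose that $\kappa_{k-1}$ is a smooth field of unit vectors on $X_{k-1}:=E_0\oplus\dots\oplus E_{k-1}$, with bounded derivative.
Claim~\ref{claim.nash} with $\eta=2^{-k}$ gives a space $E_k$ and maps $\psi_k,\nu_k:X_{k-1}\to E_k$.
Then
\[
\kappa_k:=q(\kappa_{k-1}+a\nu_k)
\]
is a smooth field of unit vectors on $X_k$, with bounded derivative.
Let $X:=\bigoplus_{k\ge0}E_k$ and $Y:=\bigoplus_{k\ge1}E_k$ be the Hilbert sums, and regard all these maps as defined on $X$.
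Define $F:X\to Y$ by
\[
F(x):=\big(x_k-a\psi_k(x_0,\dots,x_{k-1})\big)_{k\ge1}.
\]
Given $x_0\in\R$ and $y\in Y$, the equation $F(x)=y$ determines $x_1,x_2,\dots$ recursively.
Each $x_k$ is continuous in $(x_0,y)$ and satisfies $\|x_k-y_k\|\le2^{-k}$.
Hence $x\mapsto(x_0,F(x))$ is a homeomorphism from $X$ onto $\R\times Y$.
In particular, $F$ is injective on no nonempty open set.

\medskip

\textbf{The derivative of $F$.}
For $x,v\in X$, set
\[
\Lambda(x)v:=\big(v_k-aD\psi_k(x)v\big)_{k\ge1},\qquad T(x)v:=\big(v_k-a\langle\kappa_{k-1}(x),v\rangle\nu_k(x)\big)_{k\ge1}.
\]
Since $aq\le1$, the component of $\kappa_k$ in $E_j$ has norm at most $q^{k-j}$ for $j\le k$. Thus
\begin{equation}\label{eq.weak}
|\langle\kappa_k(x),v\rangle|\le b_k:=\sum_{j\le k}q^{k-j}\|v_j\|.
\end{equation}
The sequence $\{b_k\}_k$ does not depend on $x$, and it is square-summable by Young's inequality.
So $T(x)$ and $\Lambda(x)$ map $X$ into $Y$, and $\|\Lambda(x)-T(x)\|\le a$.

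\begin{claim}\label{claim.T}
For every $x\in X$, the operator $T=T(x)$ maps $X$ onto $Y$, and $\|v\|\le\|Tv\|\le(1+a)\|v\|$ for all $v\in X$.
\end{claim}

\textit{Proof of Claim~\ref{claim.T}.}
Set $\mu_k:=q(\nu_k-a\kappa_{k-1})$.
The pair $(\kappa_k,\mu_k)$ is a rotation of the orthonormal pair $(\kappa_{k-1},\nu_k)$.
By induction, $\mu_1,\dots,\mu_k,\kappa_k$ is an orthonormal basis of the span of $\kappa_0,\nu_1,\dots,\nu_k$.
By \eqref{eq.weak}, $\kappa_k$ tends weakly to $0$.
Hence $\{\mu_k\}_{k\ge1}$ is an orthonormal basis of the closed span $X'$ of $\kappa_0,\nu_1,\nu_2,\dots$
Moreover,
\[
(Tv)_k=q^{-1}\langle\mu_k,v\rangle\nu_k+\big(v_k-\langle\nu_k,v\rangle\nu_k\big).
\]
So $T\mu_k=q^{-1}\nu_k$, and $T$ is the identity on the orthogonal complement of $X'$.
This complement is also the orthogonal complement of $\{\nu_k\}_{k\ge1}$ in $Y$.
Since $1\le q^{-1}\le1+a$, the claim follows.
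\hfill$\Diamond$

\medskip

Consequently, $\Lambda(x)$ is invertible and $(1-a)\|v\|\le\|\Lambda(x)v\|\le(1+2a)\|v\|$.
The $k$-th component of $\Lambda(x)v$ is continuous in $x$, and its norm is at most $\|v_k\|+b_{k-1}+2^{-k}\|v\|$.
So $\Lambda(x)v$ is continuous in $x$, and then in $(x,v)$ because $\Lambda$ is bounded.
Finally, the identity
\[
F(x+v)-F(x)=\int_0^1\Lambda(x+tv)v\,dt
\]
holds in each component.
Therefore $F$ is Lipschitz and continuously Gateaux-differentiable, with $D_GF=\Lambda$.
\hfill$\square$

\begin{remark}
This map has continuous right inverses, but it has no Lipschitz right inverse on any nonempty open set $V\subset Y$.
So ``continuous'' cannot be improved to ``Lipschitz'' in \cite[Theorem~2]{ES_2024}.
Indeed, let $g$ be such an inverse.
Along each segment of direction $w$, the map $g$ is the integral of its derivative, which equals $\Lambda(g(\cdot))^{-1}w$ almost everywhere by the chain rule.
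This expression is continuous, so $g$ is Gateaux-differentiable with $D_Gg=\Lambda(g(\cdot))^{-1}$.
By Ekeland's theorem \cite{E_2011}, the set $g(V)$ is open. But $F$ is injective on $g(V)$, a contradiction.
\end{remark}

\appendix

\section{Appendix}

We include the standard carrier argument used in Section~\ref{sec.2}. Simplicial complexes carry the weak topology and may have infinite dimension.

\begin{proposition}\label{prop.carrier}
Let $N$ be a simplicial complex, let $N_0$ be a possibly empty subcomplex, and let $u:N\to E$ be a continuous map into a Banach space.
Assume that sets $B_\sigma\subset A_\sigma\subset E$ are assigned to each simplex $\sigma$, in such a way that
\begin{itemize}
\item[(a)] $A_\tau\subset A_\sigma$ and $B_\tau\subset B_\sigma$ whenever $\tau$ is a face of $\sigma$;
\item[(b)] $u(\sigma)\subset A_\sigma$ for every $\sigma$, and $u(\sigma)\subset B_\sigma$ if $\sigma\subset N_0$;
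\item[(c)] every $(\dim\sigma)$-disc in $(A_\sigma,B_\sigma)$ is compressible.
\end{itemize}
Then there is a homotopy $\mathcal H:N\times[0,1]\to E$, starting at $u$ and stationary on $N_0$, such that $\mathcal H(\sigma\times[0,1])\subset A_\sigma$ and $\mathcal H(\sigma\times\{1\})\subset B_\sigma$ for every $\sigma$.
\end{proposition}

\begin{proof}
We define $\mathcal H$ on $\sigma\times[0,1]$ by induction on $\dim\sigma$, taking the stationary homotopy when $\sigma\subset N_0$.
For any other simplex, $\mathcal H$ is already prescribed on
\[
C:=(\sigma\times\{0\})\cup(\partial\sigma\times[0,1]).
\]
This set is a closed ball of dimension $\dim\sigma$, with boundary $\partial\sigma\times\{1\}$.
By (a) and (b), $\mathcal H|_C$ is a disc in $(A_\sigma,B_\sigma)$, so it is compressible by (c).
The prism $\sigma\times[0,1]$ is a ball whose boundary consists of the two hemispheres $C$ and $\sigma\times\{1\}$.
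A compression of $\mathcal H|_C$ therefore gives an extension of $\mathcal H$ to the prism, with values in $A_\sigma$, that sends $\sigma\times\{1\}$ into $B_\sigma$.
The resulting map is continuous on each prism, hence on $N\times[0,1]$.
\end{proof}

\end{document}
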